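\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Principal minors via logarithmic derivatives]{Equations for Principal
Minors of Symmetric Matrices via Logarithmic Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oeding proved that the variety of principal minors of symmetric $n\times n$
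matrices is the zero set of the module spanned by the orbit of Cayley's
$2\times2\times2$ hyperdeterminant. We give a short proof by calculus. The
module vanishes on a multiaffine polynomial $f$ exactly when $u=\log f$
satisfies $u_{ijk}^2+4u_{ij}u_{ik}u_{jk}=0$. The functions $u_i$ and
$\sqrt{-u_{ij}}$ then form a symmetric matrix whose principal minors are the
normalized Taylor coefficients of $f$. The signs of the square roots can be
chosen consistently because mixed partial derivatives commute.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An $n\times n$ matrix has $2^n$ principal minors but only $n^2$ entries, so the
minors satisfy many relations. Nanson \cite{Nanson} wrote down such relations
for $n=4$ in 1897, and a modern account of that case is given by Lin and
Sturmfels \cite{LS}. For symmetric matrices, Holtz and Sturmfels \cite{HS}
studied the projective variety $Z_n$ parametrized by the principal minors. They
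found that Cayley's $2\times2\times2$ hyperdeterminant vanishes on $Z_n$,
together with its whole orbit under
\[
G=\SL(2)^{\times n}\rtimes\Sn_n .
\]
The span of this orbit is the \emph{hyperdeterminantal module} $HD$ (precise
definitions are in Section~\ref{sec:background}). Holtz and Sturmfels
conjectured that $HD$ generates the ideal of $Z_n$ and verified this for
$n=3,4$. Oeding established the set-theoretic form of their conjecture, and the
purpose of this paper is to give a simpler proof of his result.

\begin{theorem}[Main Theorem; Oeding \cite{Oeding}]\label{thm:main}
Let $n\ge3$. The hyperdeterminantal module is the irreducible $G$-module of
quartics
\[
HD=S_{(2,2)}S_{(2,2)}S_{(2,2)}S_{(4)}\cdots S_{(4)},
\]
and its zero set in $\PP^{2^n-1}$ is $Z_n$.
\end{theorem}

The same argument gives the membership test, in which no closure is taken.

\begin{cor}\label{cor:test}
Let $n\ge 3$. A vector $(z_S)_{S\subseteq\{1,\dots,n\}}$ with $z_\emptyset=1$
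is the vector of principal minors of a complex symmetric matrix if and only if
it is a zero of $HD$.
\end{cor}

Oeding's proof is an induction on $n$. It starts from the computer calculations
of \cite{HS}, and its key step analyzes an auxiliary module of quintics by
means of lowering operators and a further computer calculation.

The simplest earlier proof that we know, and the one closest to ours, is due to
Al~Ahmadieh and Vinzant \cite{AV}, who build on Kummer, Plaumann and Vinzant
\cite{KPV}. They encode the minors in a multiaffine polynomial $f$ and
recognize the hyperdeterminant as a discriminant of the Rayleigh difference
$\partial_if\,\partial_jf-f\,\partial_i\partial_jf$. Two substantial steps
follow. First, they show that the Rayleigh differences are squares of
polynomials. Second, for irreducible $f$ they arrange the square roots in a
matrix of rank one modulo $f$, use the divisibility of its $k\times k$ minors
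by $f^{k-1}$, and identify its adjugate, divided by $f^{n-2}$, as a
determinantal representation of $f$. Their theorem is more general than
Theorem~\ref{thm:main}, as it treats unique factorization domains.

From \cite{AV} we keep the polynomial $f$, the reduction to irreducible
factors, and the idea of taking square roots of Rayleigh differences with signs
normalized along the first row. Both of the steps just described become
unnecessary. We take the square roots only on a small ball, where they exist
for trivial reasons. One comparison of mixed partial derivatives settles their
signs, and the matrix we are looking for is then the matrix of square roots
itself, evaluated at a point. The cases $n=3,4$ need no separate treatment, and
representation theory is used only to identify $HD$ with the stated Schur
module.

Two further ingredients have a history. The formula for the hyperdeterminant in
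terms of $\log f$ is the cumulant formula of Sturmfels and Zwiernik
\cite[Section~2]{SZ}, who also computed the cumulants of the generating
polynomial of principal minors. We apply it at every point, so that it becomes
a differential equation. The first-order system \eqref{eq:system} to which it
leads is, up to sign, the classical symmetric Darboux (or Darboux--Egorov)
system; see \cite{AvdL}, and see \cite{XFP} for the Darboux system written in
terms of a potential. The discrete counterpart of this system is known to be
related to principal minors \cite{TW,BS,Leaf}. Our contribution is the
observation that the continuous system proves Theorem~\ref{thm:main} in a few
lines.

\subsection{Outline}
Section~\ref{sec:background} fixes notation. In Section~\ref{sec:module} we
describe $HD$, and in Section~\ref{sec:log} we translate its vanishing into a
differential equation, which gives the inclusion of $Z_n$ in its zero set. The
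heart of the paper is Section~\ref{sec:signs}, where we solve this equation. We
conclude in Section~\ref{sec:proof}.

\section{Background on multiaffine polynomials and principal minors}
\label{sec:background}

\subsection{Tensors as polynomials}
Write $[n]=\{1,\dots,n\}$. Let $V_i\cong\CC^2$ be the span of $1$ and $x_i$.
Then $V=V_1\otimes\dots\otimes V_n$ is the space of \emph{multiaffine}
polynomials
\[
f=\sum_{S\subseteq[n]}z_Sx^S,\qquad x^S=\prod_{i\in S}x_i .
\]
The group $\Sn_n$ permutes the variables, and $\SL(V_i)$ consists of the
substitutions
\begin{equation}\label{eq:action}
f\longmapsto(cx_i+d)\,
f\Bigl(x_1,\dots,\frac{ax_i+b}{cx_i+d},\dots,x_n\Bigr),\qquad ad-bc=1 .
\end{equation}
We write $\partial_i=\partial/\partial x_i$ and
$\partial^S=\prod_{i\in S}\partial_i$.

\subsection{The hyperdeterminant}
For $n=3$, Cayley's hyperdeterminant is
\begin{align*}
\Det(f)={}&z_\emptyset^2z_{123}^2+z_1^2z_{23}^2+z_2^2z_{13}^2+z_3^2z_{12}^2
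 +4z_\emptyset z_{12}z_{13}z_{23}+4z_1z_2z_3z_{123}\\
&-2z_\emptyset z_{123}(z_1z_{23}+z_2z_{13}+z_3z_{12})
 -2(z_1z_2z_{13}z_{23}+z_1z_3z_{12}z_{23}+z_2z_3z_{12}z_{13}).
\end{align*}
We use the classical fact that $\Det$ is invariant under
$\SL(2)^{\times3}\rtimes\Sn_3$; see \cite[Chapter~14]{GKZ}. For $n\ge3$, the
module $HD\subset S^4V^*$ is the span of the $G$-orbit of the quartic
\begin{equation}\label{eq:generator}
f\longmapsto\Det\bigl(f(x_1,x_2,x_3,0,\dots,0)\bigr),
\end{equation}
and $\V(HD)\subset\PP V$ denotes its zero set.

\subsection{The variety of principal minors}
For an $n\times n$ matrix $A$, let $A_S$ be the submatrix with rows and columns
in $S$, with $\det A_\emptyset=1$. If $X=\diag(x_1,\dots,x_n)$, then
\[
\det(I+XA)=\sum_{S\subseteq[n]}\det(A_S)\,x^S .
\]
The variety $Z_n\subset\PP V$ is the Zariski closure of the set of points
$[\det(I+XA)]$ with $A$ complex symmetric.

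We call $f\in V$ \emph{determinantal at} $p\in\CC^n$ if $f(p)\ne0$ and
\[
f(x+p)=f(p)\det(I+XA)
\]
for some symmetric $A$. The choice of base point does not matter.

\begin{lemma}\label{lem:move}
If $f$ is determinantal at one point, then it is determinantal at every point
$q$ with $f(q)\neq0$.
\end{lemma}
\begin{proof}
After a translation, $f=f(0)\det(I+XA)$. Put $Q=\diag(q)$. Since $f(q)\ne0$,
the matrix $I+QA$ is invertible, and $A'=A(I+QA)^{-1}=(I+AQ)^{-1}A$ is
symmetric. Now take determinants in $I+(X+Q)A=(I+XA')(I+QA)$.
\end{proof}

\section{Description of the hyperdeterminantal module}\label{sec:module}

For a three-element set $T\subseteq[n]$, let $\Det_T(f)$ be the
hyperdeterminant of $f$ with respect to the variables $x_t$, $t\in T$. It is a
polynomial in the other $n-3$ variables. The following facts are standard;
compare \cite{HS,Oeding,AV}.

\begin{prop}\label{prop:module}
\textup{(a)} A polynomial $f\in V$ is a zero of $HD$ if and only if
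$\Det_T(f)$ is identically zero for every $T$.

\textup{(b)} $HD$ is an irreducible $G$-module, and it equals
\[
S_{(2,2)}S_{(2,2)}S_{(2,2)}S_{(4)}\cdots S_{(4)}
:=\bigoplus_{|T|=3}\Bigl(\bigotimes_{t\in T}S_{(2,2)}V_t^*\otimes
\bigotimes_{l\notin T}S_{(4)}V_l^*\Bigr).
\]
Each summand occurs exactly once in $S^4V^*$.
\end{prop}
\begin{proof}
Given $T$ and a tuple $y=(y_l)_{l\notin T}$ with $y_l\in V_l^*$, let
$h_{T,y}(f)$ be the hyperdeterminant of the contraction of $f$ with $y$. It is
homogeneous of degree four in each $y_l$. Because $\Det$ is invariant and
$\SL(V_l)$ is transitive on $V_l^*\setminus\{0\}$, the orbit of
\eqref{eq:generator} consists of the $h_{T,y}$ with all $y_l\neq0$.

(a) If each $y_l$ is evaluation at $x_l=p_l$, then $h_{T,y}(f)=\Det_T(f)(p)$.
The scalar multiples of evaluation functionals are dense in $V_l^*$, and the
claim follows.

(b) Let $HD_T$ be the span of the $h_{T,y}$ for fixed $T$. The rule
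$\bigotimes_l y_l^4\mapsto h_{T,y}$ defines a nonzero
$\SL(2)^{\times n}$-equivariant map from the irreducible module
$\bigotimes_{l\notin T}S_{(4)}V_l^*$ onto $HD_T$. Since $S_{(2,2)}V_t^*$ is the
trivial $\SL(V_t)$-module, $HD_T$ is isomorphic to the summand indexed by $T$.
The $HD_T$ are thus irreducible and pairwise nonisomorphic, and $\Sn_n$
permutes them transitively. Hence their sum $HD$ is direct and is irreducible
under $G$. Finally, by Schur--Weyl duality \cite[Proposition~4.1]{LM}, the
multiplicity of $\bigotimes_iS_{\pi_i}V_i^*$ in $S^4V^*$ is the average over
$\Sn_4$ of the product of characters $\prod_i\chi_{\pi_i}$. Here $\chi_{(4)}=1$,
while $\chi_{(2,2)}$ equals $2$ on four elements, $-1$ on eight, and $0$ on the
rest. So the multiplicity is $(4\cdot2^3-8)/24=1$.
\end{proof}

\section{A characterization of the zero set via logarithmic derivatives}
\label{sec:log}

For nonzero $f\in V$, define the rational functions
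\[
u_i=\frac{\partial_if}{f},\qquad u_{ij}=\partial_ju_i,\qquad
u_{ijk}=\partial_ku_{ij}.
\]
Locally these are the derivatives of $u=\log f$, so they are symmetric in their
indices.

\begin{lemma}[Characterization]\label{lem:char}
For $T=\{i,j,k\}$ we have
$\Det_T(f)=f^4\,(u_{ijk}^2+4u_{ij}u_{ik}u_{jk})$. Consequently
$[f]\in\V(HD)$ if and only if
\begin{equation}\label{eq:pde}
u_{ijk}^2+4u_{ij}u_{ik}u_{jk}=0\qquad\text{for all distinct }i,j,k .
\end{equation}
\end{lemma}
\begin{proof}
We compare the two sides at a point where $f\ne0$. By fixing the other
variables we may assume $n=3$. Translations are of the form \eqref{eq:action},
and both sides are homogeneous of degree four in $f$, so we may assume that the
point is $0$ and that $f(0)=1$.

Apply \eqref{eq:action} with $a=d=1$ and $b=0$. Modulo $x_i^2$ this multiplies
$f$ by $1+cx_i$, and so adds $cx_i$ to $\log f$. It therefore adds $c$ to $z_i$
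and leaves unchanged $z_\emptyset$, the other two linear coefficients, and the
values of $u_{12},u_{13},u_{23},u_{123}$ at $0$. It also preserves $\Det(f)$.
Thus we may assume $z_1=z_2=z_3=0$. Then $\log f$ agrees with $f-1$ through
degree three, and both sides equal $z_{123}^2+4z_{12}z_{13}z_{23}$.

The last assertion follows from Proposition~\ref{prop:module}(a).
\end{proof}

The next inclusion is due to Holtz and Sturmfels \cite{HS}. The proof given
here shows what to look for in the converse.

\begin{prop}\label{prop:easy}
$Z_n\subseteq\V(HD)$.
\end{prop}
\begin{proof}
Let $f=\det(I+XA)$ with $A$ symmetric. The matrix $B=(b_{ij})=A(I+XA)^{-1}$ is
symmetric, as in Lemma~\ref{lem:move}. With $E_k=\partial_kX$, we have
$u_k=\tr(E_kB)$ and $\partial_kB=-BE_kB$. In particular,
\begin{equation}\label{eq:system}
b_{kk}=u_k,\qquad \partial_kb_{ij}=-b_{ik}b_{jk}\quad
\text{whenever }k\notin\{i,j\}.
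\end{equation}
Hence $u_{ij}=-b_{ij}^2$ and $u_{ijk}=2b_{ij}b_{ik}b_{jk}$ for distinct
$i,j,k$, which gives \eqref{eq:pde}. As $\V(HD)$ is closed, it contains $Z_n$.
\end{proof}

\section{Recovering a symmetric matrix from the differential equation}
\label{sec:signs}

We now reverse this computation. In this section the number of variables is
arbitrary; condition \eqref{eq:pde} is empty if there are fewer than three.

\begin{prop}\label{prop:key}
A nonzero multiaffine polynomial that satisfies \eqref{eq:pde} is determinantal
at some point.
\end{prop}

The proposition rests on two lemmas. In both, $U\subset\CC^n$ is an open ball
on which $f$ has no zeros.

\begin{lemma}\label{lem:signs}
Suppose that $f$ satisfies \eqref{eq:pde} and that no $u_{ij}$ with $i\ne j$
has a zero in $U$. Then there is a symmetric matrix $B$ of holomorphic
functions on $U$ that satisfies \eqref{eq:system}.
\end{lemma}

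\begin{lemma}\label{lem:minors}
If a symmetric matrix $B$ of holomorphic functions on $U$ satisfies
\eqref{eq:system}, then $\partial^Sf=f\det B_S$ for every $S\subseteq[n]$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The irreducible factors of $f$ are multiaffine and involve disjoint sets of
variables, since degrees in each $x_i$ add. Each factor has the same
logarithmic derivatives as $f$ in its own variables, so it satisfies
\eqref{eq:pde}. Matrices for the factors combine into a block diagonal matrix
for $f$, with a zero row and column for each variable that does not occur. We
may therefore assume that $f$ is irreducible and involves every variable.

Then no $u_{ij}$ with $i\neq j$ is identically zero. Otherwise
$f\,\partial_i\partial_jf=\partial_if\,\partial_jf$, and $f$ would divide one
of the nonzero polynomials $\partial_if$, $\partial_jf$ of smaller degree. So
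there is a ball $U$ on which $f$ and these $u_{ij}$ have no zeros. Take $B$
from Lemma~\ref{lem:signs}. For $p\in U$, Taylor's formula and
Lemma~\ref{lem:minors} give
\[
f(x+p)=\sum_S\partial^Sf(p)\,x^S=f(p)\sum_S\det B_S(p)\,x^S
=f(p)\det\bigl(I+XB(p)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Put $b_{ii}=u_i$, and for $i\ne j$ let $b_{ij}=b_{ji}$ be a holomorphic square
root of $-u_{ij}$ on $U$. For $k\neq i$ we get
$\partial_kb_{ii}=u_{ik}=-b_{ik}^2$, which is the case $i=j$ of
\eqref{eq:system}.

For distinct $i,j,k$, equation \eqref{eq:pde} says that
$u_{ijk}=2\eps_{ijk}\,b_{ij}b_{ik}b_{jk}$ with $\eps_{ijk}=\pm1$. This sign is
symmetric in its indices, and it is constant because $U$ is connected.
Differentiating $b_{ij}^2=-u_{ij}$ and dividing by $2b_{ij}$ gives
\[
\partial_kb_{ij}=-\eps_{ijk}\,b_{ik}b_{jk}.
\]
It remains to make all the signs equal to $1$.

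For $1<i<j$, negating $b_{ij}=b_{ji}$ changes $\eps_{1ij}$ and no other sign
with an index $1$. So we can arrange that $\eps_{1ij}=1$ for all such $i,j$.
Now let $i,j,k>1$ be distinct, and compute one derivative in two orders:
\begin{align*}
\partial_1\partial_kb_{ij}&=-\eps_{ijk}\,\partial_1(b_{ik}b_{jk})
   =\eps_{ijk}\,b_{1k}\,(b_{1i}b_{jk}+b_{1j}b_{ik}),\\
\partial_k\partial_1b_{ij}&=-\partial_k(b_{1i}b_{1j})
   =b_{1k}\,(b_{1i}b_{jk}+b_{1j}b_{ik}).
\end{align*}
If $\eps_{ijk}=-1$, then $b_{1i}b_{jk}+b_{1j}b_{ik}=0$. By symmetry in $i,j,k$,
any two of the three functions
\[
b_{1i}b_{jk},\qquad b_{1j}b_{ik},\qquad b_{1k}b_{ij}
\]
then sum to zero, so all three vanish. This is impossible, since the
off-diagonal entries of $B$ have no zeros. Hence $\eps_{ijk}=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minors}]
We use induction on $|S|$. The cases $|S|\le1$ hold because $b_{kk}=u_k$. Let
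$S$ be nonempty, let $k\notin S$, and let $v$ be the column vector
$(b_{ik})_{i\in S}$. By \eqref{eq:system} we have
$\partial_kB_S=-vv^{\mathsf T}$, and so
$\partial_k\det B_S=-v^{\mathsf T}\adj(B_S)\,v$. Since also
$\partial_kf=fb_{kk}$,
\[
\partial_k(f\det B_S)
=f\,\bigl(b_{kk}\det B_S-v^{\mathsf T}\adj(B_S)\,v\bigr)
=f\det B_{S\cup\{k\}} .
\]
The last equality is the expansion of a determinant along row and column $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Proposition~\ref{prop:module}(b) identifies the module, and
Proposition~\ref{prop:easy} gives $Z_n\subseteq\V(HD)$. Conversely, let
$[f]\in\V(HD)$. By Lemma~\ref{lem:char} and Proposition~\ref{prop:key}, $f$ is
determinantal at some point. By Lemma~\ref{lem:move}, it is determinantal at
every $q$ with $f(q)\ne0$, so $[f(x+q)]\in Z_n$ for all such $q$. These $q$ are
dense in $\CC^n$ and $Z_n$ is closed, so letting $q\to0$ gives $[f]\in Z_n$.
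This proves Theorem~\ref{thm:main}.

If $z_\emptyset=f(0)=1$, we may take $q=0$ itself and obtain $f=\det(I+XA)$
with $A$ symmetric. Together with Proposition~\ref{prop:easy}, this proves
Corollary~\ref{cor:test}. \qed

\begin{remark}[\textbf{A formula for the matrix}]
The proof is constructive. Suppose that $[f]\in\V(HD)$ and $f(0)=1$. After
splitting into blocks, assume that $f$ is irreducible and involves every
variable. Choose any point $p$ at which $f$ and all $u_{ij}$ with $i\ne j$ are
nonzero, and define a symmetric matrix $B$ by
\[
b_{ii}=u_i(p),\qquad b_{1j}=\sqrt{-u_{1j}(p)}\quad(j>1),\qquad
b_{ij}=\frac{u_{1ij}(p)}{2\,b_{1i}b_{1j}}\quad(1<i<j),
\]
with arbitrary square roots. Then the coefficients of $f$ are the principal
minors of the symmetric matrix $B\,(I-\diag(p)B)^{-1}$.
\end{remark}

\end{document}
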